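\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\z}{\zeta}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Restricted Massey products and integral cochains]%
{Restricted Massey products, integral cochain algebras, and completed group rings}
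\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Porter and Suciu used the binomial operations on $1$-cochains to define
restricted triple Massey products, and with them separated a family of
$2$-complexes having the same cohomology ring. We show that restricted
Massey products detect information that is missing from the entire
associative cochain algebra. We construct infinite families of finite
$2$-complexes whose cochains are quasi-isomorphic as differential graded
algebras over $\Z$ and as $E_\infty$-algebras over every field, and whose
$1$-minimal models agree, but which are pairwise distinguished by restricted
Massey products of an integral class and a mod $m$ class in degree one.
In the smallest family, triple products already separate the first two
members. The fundamental groups have isomorphic completed integral group
rings, but pairwise non-isomorphic towers of nilpotent quotients.
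\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Cochain algebras and binomial operations}

The integral cochains on a space form a differential graded algebra (dga)
under the cup product. All ordinary and matric Massey products can be read
off from the quasi-isomorphism type of this dga. In degree one there is more
structure: Steenrod's cup-one product multiplies cochains pointwise, and each
$1$-cochain $a$ has binomial coefficients $\z_n(a)=\binom{a}{n}$.
Porter and Suciu axiomatized this structure in \cite{PS1} under the name of
\emph{binomial $\cup_1$-dga}. They went on to construct $1$-minimal models
over $\Z$ and over the prime fields $\Z_p$ in \cite{PS2}, and to recover
from them the torsion-free and mod $p$ lower central quotients of the
fundamental group in \cite{PS3}.

The topological application in \cite{PS1} rests on the
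\emph{restricted triple Massey product} $\la u,u,w\ra_r$. This is the part
of $\la u,u,w\ra$ obtained by using $-\z_2(u)$ as the cochain that bounds
$u\cup u$. In \cite[Example 9.14]{PS1}, these products distinguish an infinite
family of $2$-complexes with isomorphic cohomology rings, on which the
corresponding ordinary products have full indeterminacy. Our aim is to
replace the cohomology ring in this result by the whole integral cochain dga.

\subsection{Ordinary and restricted Massey products}

The examples of \cite{PS1} cannot serve this purpose. Indeed, we check in
Proposition \ref{prop:shuffle} that for classes of degree one,
\begin{equation}
\label{eq:intro-shuffle}
\la u,w,u\ra=-2\,\la u,u,w\ra_r \quad\text{in } H^2/(u\cup H^1).
\end{equation}
It follows that those examples are also separated by ordinary triple
products, taken in a different order. It also follows that a restricted
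triple product can go beyond the dga only in the presence of $2$-torsion.

We therefore keep the class $u$ integral, but let $w$ have coefficients in
$\Z_m=\Z/m\Z$. We also allow products $\la u^{(n)},w\ra_r$ with $n$ copies
of $u$; these are described in section \ref{sect:massey}.
Throughout the paper, we fix a prime $p$ and a power $N=p^j$ with $j\ge 1$,
and we set
\[
m=p \ \text{ if $p$ is odd},\qquad m=4 \ \text{ if $p=2$}.
\]
Call a class $w\in H^1(X;\Z_m)$ \emph{essential} if $(m/p)w$ is not the
reduction of an integral class. The invariants we use are the sets
\[
V_n(X)=\{u\in H^1(X;\Z) \mid 0\in\la u^{(n)},w\ra_r
\text{ for some essential } w\}.
\]

\subsection{The main result}

For each $k\ge 0$, put $e_k=1+km$. Let $X_k$ be the $2$-complex of the
presentation
\begin{equation}
\label{eq:Gk}
G_k=\left\la
\begin{array}{c} x_1,\dots,x_N,\\ a_0,\dots,a_N\end{array}
\ \middle|\
\begin{array}{c} a_i^m=1,\quad g_ia_i=a_ig_i \quad (0\le i\le N),\\
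a_0a_N=a_Na_0\end{array}\right\ra ,
\end{equation}
where $g_i=x_i$ for $1\le i\le N$ and $g_0=x_1\cdots x_{N-1}x_N^{e_k}$.

\begin{theorem}
\label{thm:main}
The finite $2$-complexes $X_k$ have the following properties.
\begin{enumerate}
\item \label{m1}
The dgas $C^*(X_k;\Z)$ are all quasi-isomorphic, and the same holds with
coefficients in any commutative ring.
\item \label{m2}
For each field $\F$, the $E_\infty$-algebras $C^*(X_k;\F)$ are all
quasi-isomorphic. The $1$-minimal models of $X_k$ over $\Z$ and over each
finite prime field do not depend on $k$.
\item \label{m3}
If $k\ne\ell$, no isomorphism $H^1(X_\ell;\Z)\to H^1(X_k;\Z)$ carries
$V_n(X_\ell)$ onto $V_n(X_k)$ for all $n$. If $k\not\equiv\ell \pmod N$,
no isomorphism does so for the single value $n=N$.
\end{enumerate}
In particular, the spaces $X_k$ are pairwise homotopy inequivalent, and no
two of the algebras $C^*(X_k;\Z)$ are quasi-isomorphic as binomial
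$\cup_1$-dgas.
\end{theorem}

Here binomial $\cup_1$-dgas are taken to be connected and torsion-free;
see \S\ref{subsec:bin}. When $p=N=2$, the presentations have five generators
and seven relations, and restricted \emph{triple} products separate $X_0$
from $X_1$. After multiplying the $X_k$ by a Moore space, one can
distinguish them using integral classes only (Proposition \ref{prop:integral}).

\subsection{Completed group rings}

The proof has a purely group-theoretic consequence. Write $I_G$ for the
augmentation ideal of $\Z G$, and $\Gamma_nG$ for the lower central series,
with $\Gamma_1G=G$.

\begin{corollary}
\label{cor:rings}
The towers of augmented rings $\{\Z G_k/I_{G_k}^n\}_{n\ge1}$ are all
isomorphic, and hence so are the completed integral group rings of the
groups $G_k$. The towers $\{G_k/\Gamma_nG_k\}_{n\ge1}$ are pairwise
non-isomorphic, and
\[
G_k/\Gamma_{N+2}G_k\not\cong G_\ell/\Gamma_{N+2}G_\ell
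\quad\text{whenever } k\not\equiv\ell \pmod N.
\]
\end{corollary}

Taking $N=2$, we see that the completed integral group ring of a finitely
presented group need not determine its largest nilpotent quotient of
class $3$.

\subsection{Related work}

Over a field of characteristic zero, Campos, Petersen, Robert-Nicoud, and
Wierstra \cite{CPRW} proved that commutative dgas which are quasi-isomorphic
as associative dgas are also quasi-isomorphic as commutative dgas. This fails
in positive characteristic; see Flynn-Connolly, Moreno-Fern\'andez, and Muro
\cite{FMM} and the references there. P\'al and Quick \cite{PQ} compare the
associative and $E_2$ structures on the mod $p$ cochains of a pro-$p$ group,
and show that the latter determines the group. By part \eqref{m2}, the
difference between our spaces cannot be seen over any one field.
Further examples separated by generalized Massey products, but not by the
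corresponding argument with ordinary ones, are announced in \cite{PS3}.
No equivalence of cochain dgas is asserted in that announcement.

On the side of group rings, Garc\'ia-Lucas, Margolis, and del R\'io
\cite{GMR} found non-isomorphic finite $2$-groups with isomorphic mod $2$
group algebras, and Hertweck \cite{He} found non-isomorphic finite solvable
groups with isomorphic integral group rings. On the other hand, Roggenkamp
and Scott \cite{RS} proved that a finite $p$-group is determined by its group
ring over the $p$-adic integers. Thus Corollary \ref{cor:rings} has no
analogue for finite groups.

Several of our ingredients are not new. Massey products with binomial
defining systems, and their description as connecting homomorphisms, appear
in the work of Sharifi \cite{Sh} and of Lam, Liu, Sharifi, Wake, and Wang
\cite{LLSWW}; see also Liu, Maxim, and Wang \cite{LMW}. Replacing a generator
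by a power is a classical way to build distinct groups with the same
completions \cite{Ba}, and multiplying a stable letter by a unit of the group
ring is a device used by Mazur \cite{Ma}. The observation behind Theorem
\ref{thm:main} is that the power $x_N^{e_k}$ can be cancelled, to first order
and without disturbing the relations, by a sum of conjugates under the finite
group $\la a_0\ra$. Such a sum is available in the group ring, but not in the
group. In section \ref{sect:presentation} we show how substitutions of this
kind produce maps of cochain dgas. Parts \eqref{m1} and \eqref{m2} are proved
in section \ref{sect:family}, and part \eqref{m3} in section \ref{sect:types}.

\section{Restricted Massey products}
\label{sect:massey}

In this section we set up restricted Massey products of arbitrary length
and prove that they are invariants. The coefficient ring $R$ is either $\Z$
or a quotient of $\Z$.

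\subsection{Binomial cup-one dgas}
\label{subsec:bin}

We refer to \cite[Definition 6.10]{PS1} for the axioms of a binomial
$\cup_1$-dga $A$ over $\Z$. We always assume that $A$ is torsion-free and
that $A^0=\Z$, so that $H^1(A)=Z^1(A)$. Two algebras are
\emph{quasi-isomorphic} if they are joined by a zig-zag of quasi-isomorphisms
in the category under discussion.

We need two facts about such algebras. First, morphisms commute with the maps
$\z_n\colon A^1\to A^1$. Second, by \cite[Theorem 6.13]{PS1}, every
$u\in Z^1(A)$ satisfies
\begin{equation}
\label{eq:dzeta}
d\z_n(u)=-\sum_{i=1}^{n-1}\z_i(u)\cup\z_{n-i}(u).
\end{equation}

The (unnormalized) integral cochains on a simplicial set with one vertex form
such an algebra, with $\cup_1$ and $\z_n$ computed pointwise on $1$-simplices
\cite[Theorem 6.14]{PS1}. For a pointed, path-connected space $X$, we let
$C^*(X;R)$ denote the cochains on the singular simplices having all their
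vertices at the basepoint. Restriction from the full singular cochain algebra
is a quasi-isomorphism.

\subsection{Products of arbitrary length}

The next definition is the analogue for binomial $\cup_1$-dgas of the
products studied in \cite{Sh, LLSWW}.

\begin{definition}
\label{def:restricted}
Let $u\in H^1(A)$, $w\in H^q(A\ot R)$, and $n\ge1$. A \emph{defining system}
is a sequence $w_0,\dots,w_{n-1}\in A^q\ot R$ such that $w_0$ is a cocycle
representing $w$ and
\[
dw_h=-\sum_{i=1}^{h}\z_i(u)\cup w_{h-i}\quad\text{for } 1\le h<n.
\]
The \emph{restricted Massey product} $\la u^{(n)},w\ra_r\subseteq
H^{q+1}(A\ot R)$ is the (possibly empty) set of classes
\[
(-1)^{n-1}\Big[\sum_{i=1}^n\z_i(u)\cup w_{n-i}\Big]
\]
arising from defining systems.
\end{definition}

For $n=1$ this is the cup product. For $n=2$ we obtain the classes
$[u\cup c-\z_2(u)\cup w_0]$ with $dc=u\cup w_0$, and we write
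$\la u,u,w\ra_r$. When $q=1$ and $R=\Z$, this is \cite[Definition 9.8]{PS1}.

Put $R_n=R[T]/(T^n)$ and $z=\sum_{i\ge1}\z_i(u)T^i$. Formula \eqref{eq:dzeta}
says that $dz=-z\cup z$. Hence $d_u(a)=da+z\cup a$ is a differential on
$A\ot R_n$, and there is an exact sequence of complexes
\begin{equation}
\label{eq:ses}
0\to (A\ot R,d)\xrightarrow{\ T^n\ }(A\ot R_{n+1},d_u)\to
(A\ot R_n,d_u)\to 0 .
\end{equation}
A defining system is the same as a $d_u$-cocycle $\sum w_hT^h$ in
$A^q\ot R_n$ whose constant term represents $w$. Therefore the sums in
Definition \ref{def:restricted} are cocycles, and
\begin{equation}
\label{eq:connecting}
\la u^{(n)},w\ra_r=(-1)^{n-1}\,\delta\big(\pi_n^{-1}(w)\big),
\end{equation}
where $\delta$ is the connecting homomorphism of \eqref{eq:ses} and
$\pi_n\colon H^q(A\ot R_n,d_u)\to H^q(A\ot R)$ is induced by setting $T=0$.

\begin{lemma}
\label{lem:natural}
With notation as above, the following hold.
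\begin{enumerate}
\item \label{n1}
The set $\la u^{(n)},w\ra_r$ contains $0$ if and only if $w$ lies in the
image of $\pi_{n+1}$.
\item \label{n2}
If $\varphi\colon A\to B$ is a quasi-isomorphism of binomial $\cup_1$-dgas,
then $\varphi^*\la u^{(n)},w\ra_r=\la(\varphi^*u)^{(n)},\varphi^*w\ra_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:connecting} and the long exact
sequence of \eqref{eq:ses}. For the second, note that $\varphi$ commutes
with the $\z_i$, and so maps the sequence \eqref{eq:ses} for $(A,u)$ to the
one for $(B,\varphi u)$. Since $A$ and $B$ are torsion-free, $\varphi\ot R$ is
a quasi-isomorphism. By induction and the five lemma, so is each
$\varphi\ot R_n$. Now apply \eqref{eq:connecting}.
\end{proof}

\subsection{Comparison with ordinary triple products}

The next identity is a cochain form of the classical shuffle relation for
Milnor's invariants \cite{Mi}. It explains our choice of coefficients, but
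is not needed for the proof of Theorem \ref{thm:main}.

\begin{proposition}
\label{prop:shuffle}
Let $u\in H^1(X;\Z)$ and $w\in H^1(X;R)$ satisfy $u\cup w=0$. Then
$\la u,w,u\ra$ and $\la u,u,w\ra_r$ are cosets of $u\cup H^1(X;R)$, and
equation \eqref{eq:intro-shuffle} holds. The same is true for
$u,w\in H^1(X;\Z_p)$ with $p$ odd.
\end{proposition}

\begin{proof}
The statement about cosets follows from the definitions and
graded-commutativity of $H^*(X;R)$. Choose $c$ with $dc=u\cup w$, and put
$\gamma=u\cup c-\z_2(u)\cup w$. Evaluating on a $2$-simplex gives
\begin{align*}
d(u\cup_1w)&=-u\cup w-w\cup u,\\
d(u\cup_1c)&=-u\cup c-c\cup u+(u\cup_1u)\cup w+u\cup(u\cup_1w).
\end{align*}
By the first equation, $d(-c-u\cup_1w)=w\cup u$. Thus $\la u,w,u\ra$ contains
the class of $\mu=u\cup(-c-u\cup_1w)+c\cup u$. Since $u\cup_1u=2\z_2(u)+u$,
the second equation yields $\mu+d(u\cup_1c)=-2\gamma+dc$.
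\end{proof}

\begin{remark}
For the $k$-th complex in \cite[Example 9.14]{PS1}, one has $H^2=\Z$, the
class $u_1$ generates the radical of the cup product on $H^1$, and the
products $\la u_1,u_1,w\ra_r$ fill out $k\Z$ as $w$ varies. By Proposition
\ref{prop:shuffle}, the ordinary products $\la u_1,w,u_1\ra$ have no
indeterminacy and fill out $2k\Z$. Hence they also determine $k$.
\end{remark}

\subsection{Vanishing sets}

For a binomial $\cup_1$-dga $A$, define essential classes in $H^1(A\ot\Z_m)$
and the sets $V_n(A)\subseteq H^1(A)$ as in the Introduction. By Lemma
\ref{lem:natural}\eqref{n2}, a quasi-isomorphism $A\to B$ carries $V_n(A)$
onto $V_n(B)$ for all $n$. For spaces, these sets can be computed from the
fundamental group.

\begin{lemma}
\label{lem:crossed}
Let $G=\pi_1(X)$, let $u\in H^1(X;\Z)=\Hom(G,\Z)$, and let $R=\Z_m$.
Then $u\in V_n(X)$ if and only if there is a function $f\colon G\to R_{n+1}$
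satisfying
\begin{equation}
\label{eq:crossed}
f(gh)=f(g)+(1+T)^{u(g)}f(h)
\end{equation}
whose constant term is an essential class. Consequently,
$V_n(X)\subseteq\Hom(G,\Z)$ is determined by the group $G/\Gamma_{n+2}G$.
\end{lemma}

\begin{proof}
The cochain $z$ takes the value $(1+T)^{u(g)}-1$ on a loop $g$. So on a
$2$-simplex with front edge $g$, back edge $h$, and third edge $l$, we have
\[
d_uf=f(g)+(1+T)^{u(g)}f(h)-f(l).
\]
Thus the $d_u$-cocycles of degree one are exactly the functions on $G$
satisfying \eqref{eq:crossed}, and the first claim follows from Lemma
\ref{lem:natural}\eqref{n1}. Equation \eqref{eq:crossed} says that $(f,u)$ is
a homomorphism to $R_{n+1}\rtimes\Z$, where $1\in\Z$ acts by $1+T$.
For this group, $\Gamma_{i+1}=T^iR_{n+1}$ for all $i\ge1$, and so
$\Gamma_{n+2}$ is trivial. Since being essential is a condition on the
abelianization of $G$, the second claim follows.
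\end{proof}

\section{Cochain algebras of presentation complexes}
\label{sect:presentation}

The goal of this section is a criterion for two presentation complexes to
have quasi-isomorphic cochain dgas. The quasi-isomorphism comes from a map of
rings, and need not be induced by any map of spaces.

\subsection{A simplicial model}

Let $\Mon(E)$ be the free monoid on a set $E$, and let $BM$ be the nerve of a
monoid $M$. We use two standard facts. First, the inclusion
\begin{equation}
\label{eq:free-monoid}
\textstyle\bigvee_E S^1=S^1\wedge E_+\longrightarrow B\Mon(E)
\end{equation}
is a weak equivalence \cite[\S2]{DK}. Second, a degreewise weak equivalence
of bisimplicial sets (or bisimplicial abelian groups) induces a weak
equivalence of diagonals \cite[Ch.~IV]{GJ}.

Let $P=\la S\mid\alpha_i=\beta_i,\ 1\le i\le t\ra$ be a finite presentation
which is \emph{positive}, meaning that $\alpha_i,\beta_i\in\Mon(S)$.
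Let $G(P)$ be the group it presents. Let $X(P)$ be the associated
$2$-complex, with cells attached along the words $\alpha_i\beta_i^{-1}$.

Take for $L$ a disjoint union of $t$ copies of $\Delta^1$, with nondegenerate
edges $\sigma_1,\dots,\sigma_t$. Define a simplicial monoid $M=M(P)$ as the
pushout of
\begin{equation}
\label{eq:pushout}
\Mon(S)\longleftarrow\Mon(\partial L)\longrightarrow\Mon(L),
\end{equation}
where $\Mon(S)$ is constant and the left arrow sends $\partial_0\sigma_i$ to
$\alpha_i$ and $\partial_1\sigma_i$ to $\beta_i$. Then
$M_q=\Mon(S\sqcup E_q)$, where $E_q=L_q\setminus(\partial L)_q$ consists of
the $q$-dimensional (iterated) degeneracies of the $\sigma_i$.
Let $Y(P)$ be the diagonal of the bisimplicial set $BM$. Its set of
$n$-simplices is $(M_n)^n$; in particular, it has a single vertex.

\begin{lemma}
\label{lem:model}
The geometric realization of $Y(P)$ is homotopy equivalent to $X(P)$.
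\end{lemma}

\begin{proof}
The maps \eqref{eq:free-monoid} give, in each degree $q$, a map
\[
B\Mon(S)\cup_{S^1\wedge((\partial L)_q)_+}\big(S^1\wedge (L_q)_+\big)
\longrightarrow BM_q,
\]
compatible with the simplicial operators in $q$. The source is
$B\Mon(S)\vee\bigvee_{E_q}S^1$, so this map is a weak equivalence.
Passing to diagonals, we find that $Y(P)$ is weakly equivalent to the union
of $B\Mon(S)\simeq\bigvee_SS^1$ and $t$ reduced cylinders
$S^1\wedge\Delta^1_+$. The ends of the $i$-th cylinder are glued to the loops
$\alpha_i$ and $\beta_i$, which amounts to attaching a $2$-cell along
$\alpha_i\beta_i^{-1}$.
\end{proof}

\subsection{A criterion for quasi-isomorphism}

Let $\Lambda=\Z[\Mon(S)]$ be the free associative ring on $S$, and let $I$ be
the kernel of the augmentation sending each $s\in S$ to $1$. Put
$\rho_i=\alpha_i-\beta_i$, and let $J\subseteq I$ be the two-sided ideal
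generated by the $\rho_i$. We use primes for the objects attached to a second
presentation $P'$.

\begin{theorem}
\label{thm:criterion}
Let $P$ and $P'$ be finite positive presentations with the same generating
set $S$ and the same number of relations. Suppose $\theta$ is a ring
endomorphism of $\Lambda$ such that
\begin{enumerate}
\item[(a)] $\theta(s)\equiv s \pmod{I^2}$ for all $s\in S$;
\item[(b)] $\theta(\rho_i)\equiv\rho'_i \pmod{IJ'+J'I}$ for all $i$.
\end{enumerate}
Then, for every commutative ring $R$, there is a quasi-isomorphism of dgas
$C^*(Y(P');R)\to C^*(Y(P);R)$, natural in $R$. Moreover, $\theta$ induces
compatible isomorphisms of augmented rings
\[
\Z G(P)/I_{G(P)}^n\cong\Z G(P')/I_{G(P')}^n\quad\text{for all } n\ge1.
\]
\end{theorem}

\begin{proof}
We first extend $\theta$ to a map of simplicial rings,
$\Theta\colon\Z[M]\to\Z[M']$. View $\Lambda$ as a constant simplicial subring
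of both. By \eqref{eq:pushout}, it suffices to choose elements
$\Theta(\sigma_i)\in\Z[M'_1]$ with $\partial_0\Theta(\sigma_i)=\theta(\alpha_i)$
and $\partial_1\Theta(\sigma_i)=\theta(\beta_i)$. Set $\xi_i=\sigma_i-\beta_i$,
so that $\partial_0\xi_i=\rho_i$ and $\partial_1\xi_i=0$, and define $\xi'_i$
likewise. By (b), for each $i$ we may write
\[
\theta(\rho_i)=\rho'_i+\sum_\nu\lambda_\nu\,\rho'_{i_\nu}\,\mu_\nu ,
\]
where $\lambda_\nu,\mu_\nu\in\Lambda$ and, for each $\nu$, at least one of
these two elements lies in $I$. The element
\begin{equation}
\label{eq:Theta}
\Theta(\sigma_i)=\theta(\beta_i)+\xi'_i+\sum_\nu\lambda_\nu\,\xi'_{i_\nu}\,\mu_\nu
\end{equation}
then has the required faces. Both $\theta(s)$ and $\Theta(\sigma_i)$ have
augmentation $1$, so $\Theta$ preserves augmentations.

Let $I_q$ be the augmentation ideal of $\Z[M_q]$. Since $M_q$ is free,
$I_q/I_q^2$ has as a basis the classes of $g-1$ for $g\in S\sqcup E_q$.
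As $\sigma_i-1=\xi_i+(\beta_i-1)$, another basis is given by the elements
$s-1$ together with the $q$-dimensional degeneracies of the $\xi_i$.
By \eqref{eq:Theta}, we have $\Theta(\xi_i)\equiv\xi'_i \pmod{(I'_1)^2}$.
Combining this with (a), we see that $\Theta$ induces isomorphisms
\begin{equation}
\label{eq:indec}
I_q/I_q^2\xrightarrow{\ \cong\ }I'_q/(I'_q)^2\quad\text{for all } q\ge0.
\end{equation}

Next, consider the bisimplicial abelian group $\Z[BM]$, whose term in
bidegree $(n,q)$ is $\Z[M_q]^{\ot n}$. For fixed $q$, this is the bar
construction of the augmented ring $\Z[M_q]$, whose operators involve only
the product, the unit, and the augmentation. The maps $\Theta_q^{\ot n}$
therefore define a map $\Z[BM]\to\Z[BM']$. By \eqref{eq:free-monoid}, the
homology of this bar construction vanishes in degrees $n\ge2$. It equals $\Z$
in degree $0$ and $I_q/I_q^2$ in degree $1$, naturally with respect to maps of
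augmented rings. By \eqref{eq:indec}, our map is a weak equivalence for each
$q$. Taking diagonals, we obtain a quasi-isomorphism
\[
\Psi\colon C_*(Y(P);\Z)\to C_*(Y(P');\Z),\qquad \Psi_n=\Theta_n^{\ot n}.
\]

We claim that $\Psi$ is a map of coalgebras. Let $\phi_h\colon M_n\to M_h$ and
$\psi_h\colon M_n\to M_{n-h}$ be the front and back face operators of $M$.
The Alexander--Whitney diagonal of $Y(P)$ is given on simplices by
\[
y_1\ot\cdots\ot y_n\longmapsto\sum_{h=0}^n
(\phi_hy_1\ot\cdots\ot\phi_hy_h)\ot(\psi_hy_{h+1}\ot\cdots\ot\psi_hy_n).
\]
Each $y_i$ occurs exactly once in each summand. Hence the same formula holds
for arbitrary $y_i\in\Z[M_n]$. Since $\Theta$ commutes with $\phi_h$ and
$\psi_h$, and $\Psi_0$ is the identity of $\Z$, the claim follows.
Being a quasi-isomorphism of non-negatively graded complexes of free abelian
groups, $\Psi$ is a chain homotopy equivalence. Thus $\Hom(\Psi,R)$ is the
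desired quasi-isomorphism of dgas.

Finally, we turn to the group rings. By (a), $\theta$ induces the identity on
each $I^h/I^{h+1}$, and hence an automorphism of $\Lambda/I^n$.
Therefore $K=\theta(J)+I^n$ is a two-sided ideal. By (b), we have
$K\subseteq J'+I^n$ and $J'\subseteq K+IJ'+J'I$. Iterating the last inclusion
gives $J'\subseteq K+I^n=K$. So $\theta$ induces an isomorphism
$\Lambda/(J+I^n)\cong\Lambda/(J'+I^n)$. The generators $s$ are invertible
modulo $I^n$, and so $\Lambda/(J+I^n)=\Z G(P)/I_{G(P)}^n$, and likewise
for $P'$.
\end{proof}

\section{A family of $2$-complexes}
\label{sect:family}

We now return to the spaces $X_k=X(P_k)$, where $P_k$ is the positive
presentation \eqref{eq:Gk}, and prove the first two parts of Theorem
\ref{thm:main}.

\subsection{The integral cochain algebras}

Part \eqref{m1} is contained in the following result.

\begin{theorem}
\label{thm:dga}
For each $k\ge0$ and each commutative ring $R$, the dgas $C^*(X_k;R)$ and
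$C^*(X_0;R)$ are quasi-isomorphic. Furthermore, the towers
$\{\Z G_k/I_{G_k}^n\}$ and $\{\Z G_0/I_{G_0}^n\}$ are isomorphic.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:model}, it is enough to verify the hypotheses of Theorem
\ref{thm:criterion} for $P=P_0$ and $P'=P_k$. Abbreviate
\[
x=x_1\cdots x_{N-1},\quad y=x_N,\quad b=a_N,\quad c=a_0,\quad e=e_k,
\]
and write $[f,g]=fg-gf$ for the commutator in $\Lambda$. Put
\[
\tau=\sum_{i=0}^{m-1}c^i\,(y-1)\,c^{m-i}\in I .
\]
Let $\theta$ fix all the generators other than $y$, and set
\begin{equation}
\label{eq:theta}
\theta(y)=y^{e}\,(1-k\tau).
\end{equation}

Let $\Lambda_0\subset\Lambda$ be the subring generated by $y$ and $c$, and
let $\mathfrak{a}$ be its augmentation ideal. Modulo $\mathfrak{a}^2$ we have
$y^e\equiv1+e(y-1)$ and $\tau\equiv m(y-1)$. Since $e-km=1$, it follows that
\begin{equation}
\label{eq:linear}
\theta(y)-y\in\mathfrak{a}^2 .
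\end{equation}
This proves (a).

Now let $D=IJ'+J'I$. The relations not involving $y$ are common to both
presentations and are fixed by $\theta$. To prove (b), it remains to show that
\[
\theta([y,b])\equiv[y,b]\quad\text{and}\quad
\theta([xy,c])\equiv[xy^e,c]\pmod D.
\]
Both $[y,b]$ and $[c,b]$ lie in $J'$, and $[-,b]$ is a derivation. Hence
$[\Lambda_0,b]\subseteq J'$ and $[\mathfrak{a}^2,b]\subseteq D$. The first
congruence thus follows from \eqref{eq:linear}. For the second, observe that
the sum for $c\tau-\tau c$ telescopes:
\begin{align*}
[c,\tau]&=c^m(y-1)c-(y-1)c^{m+1}\\
&=(c^m-1)(y-1)c-(y-1)c(c^m-1).
\end{align*}
Since $c^m-1\in J'$ and $y-1\in I$, this element belongs to $D$. Therefore,
\[
\theta([xy,c])=[xy^e,c]\,(1-k\tau)+k\,xy^e\,[c,\tau]\equiv[xy^e,c]\pmod D,
\]
as required.
\end{proof}

\subsection{Field coefficients and $1$-minimal models}

Part \eqref{m2} comes from maps of spaces.

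\begin{proposition}
\label{prop:fields}
For each field $\F$, the spaces $X_k$ and $X_0$ are joined by a zig-zag of
maps inducing isomorphisms on $H^*(-;\F)$. Moreover, there is a map
$X_k\to\bigvee_NS^1$ which induces an isomorphism on $H^1(-;\Z)$ and a
monomorphism on $H^2(-;\Z)$. Consequently, part \eqref{m2} of Theorem
\ref{thm:main} holds.
\end{proposition}

\begin{proof}
Since $e_k$ and $m$ are coprime, at least one of them is invertible in $\F$.

Suppose $e_k$ is invertible. Define a map $X_0\to X_k$ on the $1$-skeleton by
$x_N\mapsto x_N^{e_k}$, fixing the other generators. Extend it over the torus
spanned by $x_N$ and $a_N$ as an $e_k$-fold covering. Every other relator of
$P_0$ goes to the corresponding relator of $P_k$, so the map extends over the
remaining cells with degree one. On cellular chains it is diagonal, with
entries $1$ and $e_k$, and hence is an isomorphism over $\F$.

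Suppose instead that $m$ is invertible. The subcomplex formed by the circles
$a_i$ and the cells attached along the $a_i^m$ is then $\F$-acyclic.
After collapsing it, the remaining $N+2$ relators reduce freely to the empty
word. The quotient is thus homotopy equivalent to
$\bigvee_NS^1\vee\bigvee_{N+2}S^2$, for every $k$.

Composing the collapse with the projection to $\bigvee_NS^1$ gives the second
claim, since $H_1(X_k;\Z)=\Z^N\oplus\Z_m^{N+1}$ and $H^2(\bigvee_NS^1;\Z)=0$.

Maps of spaces respect the $E_\infty$ and binomial $\cup_1$ structures on
cochains. Moreover, by \cite{PS2}, a morphism which is bijective on $H^0$ and
$H^1$ and injective on $H^2$ identifies the $1$-minimal models of its source
and target. This gives the last claim.
\end{proof}

In particular, the pronilpotent groups attached to $X_k$ in \cite{PS2, PS3},
over $\Z$ and over every finite prime field, are independent of $k$.

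\section{Distinguishing homotopy types}
\label{sect:types}

In this last section we compute the sets $V_n(X_k)$ and extract from them the
integer $k$.

\subsection{Computing the vanishing sets}

We begin with an elementary fact about binomial coefficients.

\begin{lemma}
\label{lem:binomial}
Let $\alpha\in\Z$ and $h\ge0$. Then $(1+T)^\alpha=1$ in
$\Z_m[T]/(T^{p^h+1})$ if and only if $mp^h$ divides $\alpha$.
\end{lemma}

\begin{proof}
Let $v$ be the $p$-adic valuation. From
$\binom{\alpha}{i}=\frac{\alpha}{i}\binom{\alpha-1}{i-1}$ we get
$v\binom{\alpha}{i}\ge v(\alpha)-h$ for $1\le i\le p^h$, which proves
sufficiency. Conversely, suppose $v(\alpha)<v(m)+h$, and take $i=p^c$ with
$c=\min\{h,v(\alpha)\}$. For $0<l<i$ we have $v(l)<v(\alpha)$, and so
$v(\alpha-l)=v(l)$. Hence $\binom{\alpha-1}{i-1}=\prod_{0<l<i}(\alpha-l)/l$
is prime to $p$, and $v\binom{\alpha}{i}=v(\alpha)-c<v(m)$.
\end{proof}

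Identify the torsion-free quotient of $H_1(X_k;\Z)$ with $\Z^N$, using the
basis $x_1,\dots,x_N$. Let $v^k_i\in\Z^N$ be the class of $g_i$. Thus
$v_1^k,\dots,v_N^k$ is the standard basis and $v_0^k=(1,\dots,1,e_k)$.

\begin{proposition}
\label{prop:V}
For every $h\ge0$,
\[
V_{p^h}(X_k)=\bigcup_{i=0}^N\,\{u\in\Hom(\Z^N,\Z)\mid
u(v_i^k)\equiv0 \bmod mp^h\}.
\]
Furthermore, $\bigcap_{n\ge1}V_n(X_k)=\bigcup_{i=0}^N\{u\mid u(v_i^k)=0\}$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:crossed}, with $R=\Z_m$. A function $f$ satisfying
\eqref{eq:crossed} is given by arbitrary values on the generators, subject to
one equation for each relation in \eqref{eq:Gk}. Since $u(a_i)=0$ and
$mR_{n+1}=0$, the relations $a_i^m=1$ and $a_0a_N=a_Na_0$ impose no condition.
The relation $g_ia_i=a_ig_i$ gives
\[
\big((1+T)^{u(v_i^k)}-1\big)\,f(a_i)=0 .
\]

A homomorphism $G_k\to\Z_m$ lifts to $\Z$ precisely when it vanishes on all
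the $a_i$. Hence the constant term of $f$ is essential if and only if it is
prime to $p$ on some $a_i$, that is, if and only if some $f(a_i)$ is a unit
of the local ring $R_{n+1}$. In that case, $(1+T)^{u(v_i^k)}=1$ in $R_{n+1}$.
Conversely, if this equality holds for some $i$, we may take $f(a_i)=1$ and
$f=0$ on all other generators. Therefore,
\[
V_n(X_k)=\bigcup_{i=0}^N\,\{u\mid(1+T)^{u(v_i^k)}=1\text{ in }R_{n+1}\}.
\]
Both assertions now follow from Lemma \ref{lem:binomial}.
\end{proof}

\subsection{A determinant invariant}

Given $N+1$ vectors $v_0,\dots,v_N$ in $\Z^N$, let $\Delta(v_0,\dots,v_N)$ be
the product of the $N+1$ determinants obtained by omitting one vector.
Permuting the vectors, or applying a matrix in $\GL_N(\Z)$, changes $\Delta$
at most by a sign. Multiplying one vector by $\varepsilon$ multiplies $\Delta$
by $\varepsilon^N$. For the vectors $v_i^k$, one of the determinants is
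$\pm e_k$ and the others are $\pm1$. Hence
\begin{equation}
\label{eq:Delta}
\Delta(v_0^k,\dots,v_N^k)=\pm e_k .
\end{equation}
Since $N\ge2$ and $p\nmid e_k$, these vectors are primitive, and pairwise
linearly independent modulo $p$.

\begin{theorem}
\label{thm:distinguish}
Let $\Phi\colon H^1(X_\ell;\Z)\to H^1(X_k;\Z)$ be an isomorphism.
\begin{enumerate}
\item \label{d1}
If $\Phi(V_n(X_\ell))=V_n(X_k)$ for all $n\ge1$, then $k=\ell$.
\item \label{d2}
If $\Phi(V_N(X_\ell))=V_N(X_k)$, then $k\equiv\ell\pmod N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\Phi(u)=u\circ C$, with $C\in\GL_N(\Z)$.

In case \eqref{d1}, Proposition \ref{prop:V} shows that the hyperplanes in
$\Hom(\Z^N,\Q)$ annihilating the vectors $Cv_i^k$ have the same union as those
annihilating the vectors $v_i^\ell$. A rational vector space is not a finite
union of proper subspaces, so the two sets of hyperplanes coincide. As all the
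vectors are primitive, they agree up to order and signs. By \eqref{eq:Delta},
we get $e_k=e_\ell$, and so $k=\ell$.

In case \eqref{d2}, put $Q=mN$. For a primitive vector $v\in\Z^N$, let $H(v)$
be the subgroup of $\Hom(\Z^N,\Z_Q)$ annihilating $v$; it has index $Q$.
By Proposition \ref{prop:V},
\[
\bigcup_{i=0}^NH(Cv_i^k)=\bigcup_{i=0}^NH(v_i^\ell).
\]
Fix one of the vectors $v=Cv_i^k$. We claim that $H(v)=H(v_h^\ell)$ for some
$h$. At least $N$ of the vectors $v_h^\ell$ are linearly independent of $v$
modulo $p$, and for each of these, $H(v)\cap H(v_h^\ell)$ has index $Q$ in
$H(v)$. If the claim were false, the remaining intersection would be a proper
subgroup of $H(v)$, and so would have index at least $p$. The proportion of
$H(v)$ covered by the subgroups $H(v_h^\ell)$ would then be at most
\[
\frac NQ+\frac1p=\frac1m+\frac1p<1,
\]
a contradiction.

The subgroups $H(Cv_i^k)$ are distinct, and $H(v)$ determines $v$ modulo $Q$
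up to a unit. Thus the vectors $Cv_i^k$ and $v_i^\ell$ agree modulo $Q$, up to
order and multiplication by units. By \eqref{eq:Delta}, there is an
$\varepsilon\in\Z_Q^\times$ such that
\begin{equation}
\label{eq:power}
e_k\equiv\pm\varepsilon^Ne_\ell\pmod Q.
\end{equation}

Now $\Z_Q^\times=U_0\times U_1$, where $U_1$ consists of the units congruent
to $1$ modulo $m$ and has order $N$. The factor $U_0$ is the subgroup of
order $p-1$ if $p$ is odd, and is $\{\pm1\}$ if $p=2$. In either case,
$\pm\varepsilon^N\in U_0$, whereas $e_k,e_\ell\in U_1$. So \eqref{eq:power}
forces $e_k\equiv e_\ell\pmod{mN}$, that is, $k\equiv\ell\pmod N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:rings}]
The three parts of the theorem are given by Theorem \ref{thm:dga},
Proposition \ref{prop:fields}, and Theorem \ref{thm:distinguish}.
Its last sentence follows from part \eqref{m3} and Lemma \ref{lem:natural}.

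The assertion about group rings is part of Theorem \ref{thm:dga}. By Lemma
\ref{lem:crossed}, an isomorphism
$G_k/\Gamma_{n+2}G_k\cong G_\ell/\Gamma_{n+2}G_\ell$ induces an isomorphism
$\Phi$ matching the sets $V_n$. A compatible system of such isomorphisms
induces the same $\Phi$ for every $n$. Theorem \ref{thm:distinguish} now
gives the remaining assertions.
\end{proof}

\begin{example}
\label{ex:smallest}
Take $p=N=2$. After renaming the generators, and with brackets now denoting
group commutators,
\[
G_k=\la x,y,a,b,c\mid a^4,\,b^4,\,c^4,\,[x,a],\,[y,b],\,[xy^{4k+1},c],\,[c,b]\ra .
\]
Let $u$ be the integral class with $u(x)=\alpha$ and $u(y)=\beta$. The product
$\la u,u,w\ra_r$ contains zero for some essential $w\in H^1(X_k;\Z_4)$ exactly
when one of
\[
\alpha,\qquad\beta,\qquad\alpha+(4k+1)\beta
\]
is divisible by $8$. The configurations for $k=0$ and $k=1$ are inequivalent
under $\GL_2(\Z)$, because $5$ is not of the form $\pm\varepsilon^2$ modulo
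$8$. Thus restricted triple products distinguish $X_0$ from $X_1$, and
$G_0/\Gamma_4G_0\not\cong G_1/\Gamma_4G_1$. By Theorem \ref{thm:dga}, no
ordinary or matric Massey product, of any length and over any coefficient
ring, tells these two spaces apart.
\end{example}

\subsection{Products of integral classes}

Finite coefficients can be avoided at the cost of raising the degree of $w$.
Let $W=S^2\cup_me^3$ be the Moore space with $H_2(W;\Z)=\Z_m$.

\begin{proposition}
\label{prop:integral}
The dgas $C^*(X_k\times W;\Z)$ are all quasi-isomorphic. Writing
$H^*=H^*(X_k\times W;\Z)$ and identifying $H^1$ with $H^1(X_k;\Z)$, the set
$V_n(X_k)$ consists of those $u\in H^1$ such that
\[
0\in\la u^{(n)},w\ra_r\quad\text{for some $w\in H^4$ with }
(m/p)w\notin H^1\cup H^3 .
\]
Hence the spaces $X_k\times W$ are pairwise distinguished by restricted Massey
products of integral classes.
\end{proposition}

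\begin{proof}
The Eilenberg--Zilber shuffle map is a map of coalgebras and our complexes are
finite, so $C^*(X_k\times W;\Z)$ is quasi-isomorphic as a dga to
$C^*(X_k;\Z)\ot C^*(W;\Z)$. The first claim follows from Theorem
\ref{thm:dga}, since $C^*(W;\Z)$ is torsion-free.

The cellular cochain complex of $W$ is quasi-isomorphic to the sum of $\Z$ in
degree $0$ and $\Z_m$ in degree $3$. Since $X_k$ has dimension two, for every
local system $\mathcal{L}$ of finitely generated free abelian groups on $X_k$
there is an isomorphism, natural in $\mathcal{L}$,
\[
H^4(X_k\times W;\mathcal{L})\cong H^1(X_k;\mathcal{L}/m\mathcal{L}).
\]
For $\mathcal{L}=\Z$, it takes $H^1\cup H^3$ onto the reductions of integral
classes. Now take $\mathcal{L}=\Z[T]/(T^{n+1})$, with $g\in G_k$ acting by
$(1+T)^{u(g)}$. The differential $d_u$ computes cohomology with these local
coefficients. By naturality, the images of the two maps $\pi_{n+1}$
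correspond, and the second claim follows from Lemma
\ref{lem:natural}\eqref{n1}. The last claim then follows from Theorem
\ref{thm:distinguish}.
\end{proof}

Our construction uses torsion in the fundamental group, and it changes none
of the pro-$p$ completions. It therefore leaves the following open.

\begin{question}
Is a finitely generated, torsion-free nilpotent group determined by its
integral cochain dga? Is a finitely generated pro-$p$ group determined by its
completed group ring over the $p$-adic integers?
\end{question}

\end{document}
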